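\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Scal}{\mathcal S}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Mass}{\mathbf M}
\newcommand{\Nil}{\mathrm{Nil}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}

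\title[Dense Minimal Surfaces and Helicoid Lattices]{Dense Embedded Minimal Surfaces and Lattices of Helicoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how densely a closed embedded minimal surface can fill a three-manifold without developing short closed geodesics. Let $M$ be a Riemannian $3$-sphere or, more generally, a closed oriented $3$-manifold whose covers of degree at most two have vanishing first Betti number. We show that, for small $r$, every $r$-dense embedded minimal surface in $M$ has injectivity radius at most $C\sqrt r$. No bound on area, genus or index is assumed. The exponent is optimal, as is shown by lattices of helicoids in a Heisenberg manifold. The proof turns the distance function of the surface into an approximate calibration whose errors concentrate along helicoidal axes. In positive Ricci curvature, the same method improves the lower bound for the genus from order $r^{-1}$ to order $r^{-2}$, which is the order attained by the Lawson surfaces, provided that the flat sheets of the surface can be cooriented coherently.
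\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Closed embedded minimal surfaces can come arbitrarily close to every point of a Riemannian $3$-manifold. The classical examples are the surfaces $\xi_{m,m}$ of genus $m^2$ in the round $3$-sphere, constructed by Lawson \cite{Lawson}. They contain a grid of great circles of mesh comparable to $1/m$. For generic metrics, Irie--Marques--Neves \cite{IMN} proved that the union of all closed embedded minimal surfaces is dense, and Marques--Neves--Song \cite{MNS} proved equidistribution on average.

In this work we study how much topology a single surface needs in order to be dense. Let $\Sigma$ be a closed embedded minimal surface in a closed Riemannian $3$-manifold $M$, and let
\[
r=r(\Sigma):=\max_{z\in M}\dist(z,\Sigma)
\]
be the radius of the largest ball in its complement. Volume comparison shows that the area of $\Sigma$ is at least $c/r$. If $M$ has positive Ricci curvature, the area bound of Choi--Wang \cite{CW} therefore gives $g+1\geq c/r$ for the genus, while the genus of $\xi_{m,m}$ is at most $C/r^2$. The local topology of $\Sigma$ is measured by its intrinsic injectivity radius $\inj(\Sigma)$. By the lamination theory of Colding--Minicozzi \cite{CM4} and Meeks--Rosenberg \cite{MR2}, a sequence with $r\to0$ and injectivity radius bounded below subconverges to a minimal foliation. On the $3$-sphere this is excluded by Novikov's theorem \cite{Novikov}, so dense surfaces have short closed geodesics. This is a compactness argument, and to our knowledge no rate has been available.

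We determine the optimal rate. Assume that $M$ is oriented and that $M$ and its connected double covers have vanishing first Betti number. This covers every metric on the $3$-sphere, on a spherical space form, or on a $\Z/2$-homology sphere. Our main result, Theorem~\ref{thm:main}, is the inequality
\begin{equation}\label{eq:intro1}
\min\{\inj(\Sigma),1\}^2\leq C\,r(\Sigma)
\end{equation}
for all closed embedded minimal surfaces, with $C$ depending only on $M$. One might expect the scale invariant bound $\inj(\Sigma)\leq Cr$, but this is false. In a Heisenberg manifold satisfying our hypothesis, there are surfaces whose sheets are $n^{-2}$ apart and are joined only along helicoidal axes at mutual distance $n^{-1}$. They show that the exponent in \eqref{eq:intro1} cannot be improved.

For the genus we obtain a partial result. In positive Ricci curvature we prove
\begin{equation}\label{eq:intro2}
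g+1\geq c\,r^{-2}
\end{equation}
for surfaces whose nearly flat sheets can be cooriented so that neighbouring sheets point the same way; see Theorem~\ref{thm:genus}. The bound holds in particular when $\inj(\Sigma)$ exceeds a fixed multiple of $r$. We do not know whether the coorientation hypothesis can be removed. The stronger question whether the area is always $O(\sqrt g)$ also remains open.

The proof starts from the observation of Sullivan \cite{Sullivan} and Harvey--Lawson \cite{HL} that the unit normal of a minimal foliation is a calibration. For a single dense surface we use instead the gradient of the distance function, with a sign which switches halfway between consecutive sheets. The two fluxes arriving at the cut locus cancel exactly, so the divergence of this field is quadratic in the gap between the sheets. The signs can only be chosen after cutting $\Sigma$ along the helicoidal axes, and these have total length $O(\inj(\Sigma)^{-2})$. If $r$ were much smaller than $\inj(\Sigma)^2$, most sheets would be almost calibrated and null-homologous at the same time. We rule this out by combining the level set decomposition of Bombieri--De Giorgi--Giusti \cite{BDG} with De Giorgi's density estimate.

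Stacks of sheets joined by helicoids appear in the parking garage structures of Traizet--Weber \cite{TW} and Meeks--P\'erez--Ros \cite{MPR}. They are also familiar as screw dislocations in smectic liquid crystals; see Kamien--Lubensky \cite{KL}. In our situation the number of axes tends to infinity, and \eqref{eq:intro1} says how many of them are needed. Among recent related results, de Figueiredo--Gon\c calves \cite{FG} prove compactness under bounds for both area and injectivity radius, and Caniato \cite{Caniato} bounds the topology in terms of area and index. The estimate \eqref{eq:intro1} involves neither area nor index.

\noindent
\textbf{Organization of the paper.}
Section~\ref{sec:background} collects the facts on the distance function and on limits of locally simply connected minimal surfaces which we need. Section~\ref{sec:model} describes the helicoid lattices. In Section~\ref{sec:calibration} we construct the approximate calibration and bound its defect from below. In Section~\ref{sec:density} we bound the defect from above and deduce \eqref{eq:intro1} and \eqref{eq:intro2}. Three auxiliary lemmas are proved in Appendix~\ref{appendix}.

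\section{Embedded minimal surfaces at small scales}\label{sec:background}

This section describes how the normal geodesics of a minimal surface fill its complement, and recalls what the surface looks like below the scale of its injectivity radius.

{\bf Convention:} $M$ is a closed connected oriented Riemannian $3$-manifold. The surface $\Sigma\subset M$ is nonempty, closed, embedded and minimal, with second fundamental form $A$. It may be disconnected or one-sided. Positive constants $c,C$ depend only on $M$ unless stated otherwise, and may change from line to line. In all proofs $r=r(\Sigma)$ is smaller than such a constant, as our estimates are trivial otherwise. Tangent vectors at nearby points are compared by parallel transport along the shortest geodesic.

\subsection{The normal exponential map}

Let $\Scal$ be the unit normal bundle of $\Sigma$. It is a double cover of $\Sigma$, with area measure $d\xi$. For $\xi\in\Scal$ with base point $x_\xi$, put $\gamma_\xi(t)=\exp(t\xi)$ and
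\[
\tau(\xi)=\max\{t\geq0\mid \dist(\gamma_\xi(t),\Sigma)=t\}\in(0,r].
\]
The function $\tau$ is continuous. The map $(\xi,t)\mapsto\gamma_\xi(t)$, $0<t<\tau(\xi)$, is a diffeomorphism onto an open set of full measure. If $J$ denotes its Jacobian, then
\begin{equation}\label{eq:polar}
\int_M\varphi=\int_\Scal\int_0^{\tau(\xi)}\varphi(\gamma_\xi(t))\,J(\xi,t)\,dt\,d\xi .
\end{equation}
Functions on $\Sigma$ are regarded as functions on $\Scal$.

\begin{lemma}\label{lem:jacobian}
We have $|A|\tau\leq2$, as well as $J\leq2$ on $[0,\tau]$, $J\geq\frac12$ on $[0,\tau/2]$, and
\begin{equation}\label{eq:dJ}
\int_0^\tau|\partial_tJ|\,dt\leq C(1+|A|^2)\tau^2 .
\end{equation}
Moreover, for every ball $B\subset M$ of radius $t$,
\begin{equation}\label{eq:weight}
\tfrac12\vol(M)\leq\int_\Scal\tau\,d\xi\leq4\vol(M),
\qquad
\int_{\{x_\xi\in B\}}\tau\,d\xi\leq Ct^2 .
\end{equation}
\end{lemma}

\begin{proof}
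Let $\pm\kappa$ be the eigenvalues of the shape operator $A_\xi$, so that $|A|=\sqrt2\,\kappa$. Then $J=\det Y$, where $Y$ solves the Jacobi equation with $Y(0)=\mathrm{Id}$ and $Y'(0)=-A_\xi$. As long as $\kappa t\leq2$ we have $Y=\mathrm{Id}-tA_\xi+O(t^2)$ and $Y'=-A_\xi+O(t)$. Hence
\[
J=1-\kappa^2t^2+O(t^2),\qquad \partial_tJ=-2\kappa^2t+O(t).
\]
Since $J>0$ on $[0,\tau)$, we get $\kappa\tau\leq1+O(r^2)$. This gives the pointwise bounds and \eqref{eq:dJ}, and the first part of \eqref{eq:weight} follows from \eqref{eq:polar}.

For $x_\xi\in B$, the initial segment of $\gamma_\xi$ of length $\frac12\min\{\tau,t\}$ lies in the concentric ball of radius $2t$. Thus $\int_{\{x_\xi\in B\}}\min\{\tau,t\}\,d\xi\leq C\min\{t^3,1\}$. It remains to use $\tau\leq\max\{1,r/t\}\min\{\tau,t\}$.
\end{proof}

\subsection{The cut locus}

Write $e(\xi)=\gamma_\xi(\tau(\xi))$ for the cut point of $\xi$. The flux arriving at the cut locus is the measure
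\[
dm=J(\xi,\tau(\xi))\,d\xi\leq2\,d\xi .
\]

\begin{lemma}\label{lem:pairing}
There is a subset $\Scal_0\subset\Scal$ of full $m$-measure with an $m$-preserving involution $\xi\mapsto\xi'$ such that $\xi'\neq\xi$, $e(\xi')=e(\xi)$ and $\tau(\xi')=\tau(\xi)$.
\end{lemma}

\begin{proof}
Call $\xi$ focal if $J(\xi,\tau(\xi))=0$. The focal vectors form an $m$-null set, and their cut points form an $\Hcal^2$-null set; see \cite[Section 4]{MM}. Any other cut point $z$ is the cut point of finitely many, and at least two, vectors $\xi_i$. Inverting the normal exponential map near $(\xi_i,\tau(\xi_i))$ gives smooth functions $d_i$ near $z$ with distinct unit gradients, and $\dist(\cdot,\Sigma)=\min_id_i$ near $z$.

Three distinct unit vectors are affinely independent. So the points $z$ with three or more vectors $\xi_i$ lie on countably many curves $\{d_1=d_2=d_3\}$. The local inverses are Lipschitz, hence the non-focal vectors whose cut points lie in a given $\Hcal^2$-null set form a null set. We can therefore take for $\Scal_0$ the vectors whose cut point belongs to exactly two vectors, both non-focal, and let the involution exchange these.

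Near such a point the cut locus is the smooth surface $\{d_1=d_2\}$. Its unit normal $n$ is proportional to $\nabla d_1-\nabla d_2$, so $|\langle\nabla d_1,n\rangle|=|\langle\nabla d_2,n\rangle|$. These are the densities, with respect to $\Hcal^2$, of the images of $m$ from the two sides. Thus the involution preserves $m$.
\end{proof}

\begin{lemma}\label{lem:opposite}
There is an absolute constant $\delta_0\in(0,1)$ with the following property. Let $\xi\in\Scal_0$, and assume that $|A|\leq\delta_0/\tau(\xi)$ on the intrinsic discs of radius $10\tau(\xi)$ about $x_\xi$ and $x_{\xi'}$. Then $\langle\xi,\xi'\rangle<0$.
\end{lemma}

\begin{proof}
Use normal coordinates at $e(\xi)$, dilated so that $\tau(\xi)=1$. The open unit ball is disjoint from $\Sigma$. It touches $\Sigma$ at two points $-v\neq-v'$, where $v,v'$ are the terminal velocities of the two geodesics. If $\delta_0$ and $r$ are small, the two discs are $C^2$-close to the tangent planes of the unit sphere at these points. It suffices to show $\langle v,v'\rangle<-\frac12$.

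Suppose not, and take $v+v'$ as the upward direction. The two tangent planes then have slope at most $\sqrt3$. So the discs contain graphs of functions $f,f'$ with small Hessians over the horizontal unit disc. Both lie below the lower hemisphere $h(y)=-\sqrt{1-|y|^2}$ and touch it, at distinct interior points. Hence $f-f'$ has a zero, and $f=f'$ because $\Sigma$ is embedded. The strictly convex function $h-f$ then has two minima, which is impossible.
\end{proof}

\subsection{Locally simply connected limits}

Let $\Sigma_k\subset M$ be closed embedded minimal surfaces. Let $p_k\in M$ and $t_k>0$ satisfy $t_k\to0$ and $t_k/\inj(\Sigma_k)\to0$. The \emph{blow-up at $(p_k,t_k)$} is the sequence $\Sigma_k$, written in normal coordinates at $p_k$ and dilated by $1/t_k$. We use the theory of embedded minimal discs in the following form.

\begin{theorem}[Colding--Minicozzi, Meeks--Rosenberg, Meeks]\label{thm:CM}
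A subsequence of every blow-up converges in one of the following ways:
\begin{itemize}
\item[(a)] smoothly, to a possibly empty lamination of $\R^3$ by parallel planes;
\item[(b)] smoothly and with multiplicity one, to a helicoid;
\item[(c)] to a foliation of $\R^3$ by parallel planes, smoothly away from one line orthogonal to the planes, along which the curvature blows up.
\end{itemize}
We call the line in \emph{(c)} the axis. Suppose that the blow-up at $(p_k,t_k)$ has type \emph{(c)}, and that a second blow-up at $(p_k',t_k')$, with $t_k'/t_k\to0$ and $\dist(p_k,p_k')=O(t_k)$, has type \emph{(b)} or \emph{(c)}. Then the two axes are parallel.
\end{theorem}

The chord-arc estimates of \cite{CMCY,MR2} show that $\Sigma_k$ meets balls of radius $c\min\{\inj(\Sigma_k),1\}$ in discs. The three alternatives then come from \cite[Theorem 0.1]{CM4}, the uniqueness of the helicoid \cite{MR1} and the regularity of the singular curve \cite{Meeks}. The last assertion is a consequence of the extension theorem \cite[Theorem 0.3]{CM1}. Indeed, the second blow-up contains multi-valued graphs over the plane orthogonal to its axis, with arbitrarily many sheets and arbitrarily small slope. By that theorem their middle sheets extend, with small slope, to a radius much larger than $t_k$. The papers \cite{CM1,CM4} are written in $\R^3$; for the theory in Riemannian $3$-manifolds see \cite{MR2,MPR}.

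The size of a helicoid, seen from a given point, is measured by the \emph{curvature scale}
\begin{equation}\label{eq:rho0}
\rho_\Sigma(z)=\inf_{x\in\Sigma}\bigl(\dist(z,x)+|A|(x)^{-1}\bigr).
\end{equation}
Consider the helicoid $H=\{(u\cos\theta,u\sin\theta,p\theta)\}$ with $p>0$, or its mirror image. At distance $u\geq0$ from the axis, its curvature and the angle $\vartheta$ between its normal and the axis are given by
\begin{equation}\label{eq:helicoid}
|A|=\frac{\sqrt2\,p}{p^2+u^2},\qquad \sin\vartheta=\frac{p}{\sqrt{p^2+u^2}} .
\end{equation}
In particular $|A|^{-1}\geq\frac12(p+u)$, which gives $\frac12(p+u)\leq\rho_H\le p+u$ on $H$. Consequently
\begin{equation}\label{eq:helicoid2}
\sin\vartheta\leq2|A|\rho_H,\qquad \frac{p}{3\rho_H}\leq|A|\rho_H\leq\frac{3p}{\rho_H}.
\end{equation}
Every point of $\R^3$ is within distance $\pi p/2$ of $H$, and the complement of $H$ contains a ball of radius $p$.

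\section{Helicoid lattices}\label{sec:model}

We now describe the surfaces which show that our estimates are sharp. They are obtained by Lawson's method \cite{Lawson} of reflecting the solution of a Plateau problem across its boundary geodesics.

\subsection{The Heisenberg space}

Let $\Nil$ be $\R^3$ with the metric
\[
dx^2+dy^2+\bigl(dz+\tfrac12(y\,dx-x\,dy)\bigr)^2 .
\]
The projection to the $(x,y)$-plane is a Riemannian submersion. The endpoints of the horizontal lift of a simple closed curve differ by a vertical translation whose length is the enclosed area. The half-turns about vertical and about horizontal geodesics are isometries.

Tile the plane by equilateral triangles of side $a\leq1$ and area $\alpha$, and fix one tile. Lift its sides horizontally and join consecutive lifts by vertical segments of length $\alpha/3$, so that a closed right-angled hexagon results. This hexagon bounds a unique minimal disc over the tile, and the interior of the disc is a graph; see \cite{CMT} for this version of the theorems of Rad\'o and Nitsche. The disc has diameter at most $Ca$ and area at most $Ca^2$.

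Let $G$ be the group generated by the half-turns about the three horizontal sides and by the vertical translation of length $\alpha$. Let $\widetilde\Sigma_a$ be the $G$-orbit of the disc.

\begin{lemma}\label{lem:lattice}
The set $\widetilde\Sigma_a$ is a properly embedded minimal surface. It contains the fibres over the vertices of the tiling, and it meets every other fibre in one orbit of the translations $\alpha\Z$. Its part over the open star of a vertex is homeomorphic to a plane.
\end{lemma}

\begin{proof}
The group $G$ projects onto the reflection group of the tiling, which acts simply transitively on the tiles. The product of two generating half-turns is a screw motion about a vertex fibre, with angle $2\pi/3$ and rise $2\alpha/3$ for a suitable orientation of the plane. Its cube is the vertical translation by $2\alpha$. By the Coxeter presentation of the reflection group, the kernel of the projection is therefore $\alpha\Z$. So over each open tile, $\widetilde\Sigma_a$ consists of the translates of one graph by $\alpha\Z$. By Schwarz reflection it is smooth along the horizontal sides.

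Reflecting successively around a vertex produces a spiral of discs bounded by the fibre. Its horizontal rays leave the fibre at angles $j\pi/3$ and heights $j\alpha/3$, $j\in\Z$. The translate of this spiral by $\alpha$ is a second spiral, and the two together make up the part over the open star. The half-turn about the fibre exchanges their boundary hexagons, and hence, by uniqueness, their discs. Thus the two spirals continue each other smoothly across the vertical sides. The remaining points are isolated singularities of an embedded surface of finite topology and are removable \cite{CS}.
\end{proof}

\subsection{A compact quotient}

Let $\alpha_1$ be the area of a tile for $a=1$. Let $\Pi$ be the group generated by the vertical translation of length $\alpha_1$ and by the screw motions with angle $2\pi/3$ and rise $2\alpha_1/3$ about the three vertices of a tile. It is a subgroup of the group $G$ for $a=1$. It projects onto the triangle group $\Delta(3,3,3)$ with kernel $\alpha_1\Z$. Every lift of a nontrivial rotation has nonzero rise, so $\Pi$ acts freely. Hence
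\[
M_0=\Nil/\Pi
\]
is a closed oriented $3$-manifold.

The group $\Delta(3,3,3)$ is generated by elements of order three. So any subgroup $\Pi'\subset\Pi$ of index at most two surjects onto it. A homomorphism $\Pi'\to\R$ vanishes on the vertical translations, since a nontrivial one is a commutator in $\Pi'$. It thus factors through $\Delta(3,3,3)$ and is zero. This shows that $M_0$ and its connected double covers have vanishing first Betti number.

\begin{proposition}\label{prop:example}
For all large $n$ prime to $3$ there is a closed embedded minimal surface $\Sigma_n\subset M_0$ with
\[
r(\Sigma_n)\leq Cn^{-2},\qquad \inj(\Sigma_n)\geq c\,n^{-1},\qquad \int_{\Sigma_n}(1+|A|^2)\leq Cn^4 .
\]
\end{proposition}

\begin{proof}
Subdivide the unit tiling into tiles of side $a=1/n$, so that $\alpha_1=n^2\alpha$. Since $n^2\equiv1$ modulo $3$, the rises $2\alpha_1/3$ and $2\alpha/3$ agree modulo $\alpha$. Hence $\Pi$ preserves $\widetilde\Sigma_a$, and we set $\Sigma_n=\widetilde\Sigma_a/\Pi$. By Lemma~\ref{lem:lattice}, $r(\Sigma_n)\leq\alpha$. The surface consists of $2n^4$ right-angled hexagons. So its Euler characteristic is $-n^4$ and its area is at most $Cn^2$. The third estimate now follows from the Gauss equation and the Gauss--Bonnet theorem.

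The Gauss curvature of $\Sigma_n$ is bounded above independently of $n$. If $\inj(\Sigma_n)<a/100$ and $n$ is large, Klingenberg's lemma gives a simple closed geodesic of length less than $a/50$. It lifts to $\widetilde\Sigma_a$ and lies over the open star of a vertex. There it bounds a disc, contained in the turns of the double spiral which lie within distance $Ca$ of the geodesic. Applying the divergence theorem to the squared distance from one of its points shows that this minimal disc has area at most $Ca^2$. This contradicts the Gauss--Bonnet theorem for large $n$.
\end{proof}

\section{Construction of calibrations}\label{sec:calibration}

In this section we associate to $\Sigma$ a unit vector field on $M$ which is normal to its sheets. We then show that, in a rational homology sphere, this field has to fail to be a calibration by a definite amount.

\subsection{Broken coorientations}

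A continuous unit normal of $\Sigma$ points in opposite directions on consecutive sheets. We therefore allow the normal to jump along curves.

\begin{definition}
A \emph{broken coorientation} of $\Sigma$ is a continuous unit normal field $\nu$ on $\Sigma\setminus\Gamma$, where $\Gamma$ is a finite union of smooth closed curves. Put $\sigma(\xi)=\langle\nu(x_\xi),\xi\rangle\in\{\pm1\}$. A vector $\xi\in\Scal_0$ is \emph{matched} if $\sigma(\xi')=-\sigma(\xi)$. The \emph{defect} of $\nu$ is
\[
\Dcal(\nu)=m\bigl(\{\xi\text{ not matched}\}\bigr)+\int_\Scal(1+|A|^2)\tau^2\,d\xi .
\]
\end{definition}

Since $\langle\nu(x_\xi),\nu(x_{\xi'})\rangle=\sigma(\xi)\sigma(\xi')\langle\xi,\xi'\rangle$, we have the criterion
\begin{equation}\label{eq:criterion}
\langle\xi,\xi'\rangle<0\ \text{ and }\ \langle\nu(x_\xi),\nu(x_{\xi'})\rangle>0\quad\Longrightarrow\quad\xi\text{ is matched}.
\end{equation}
Suppose that $\mathcal B\subset\Sigma$ is such that $\xi$ is matched whenever $x_\xi,x_{\xi'}\notin\mathcal B$. Then Lemma~\ref{lem:pairing} gives
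\begin{equation}\label{eq:unmatched}
m\bigl(\{\xi\text{ not matched}\}\bigr)\leq2\,m(\{x_\xi\in\mathcal B\})\leq8\area(\mathcal B).
\end{equation}

Define a unit vector field almost everywhere on $M$ by
\[
X(\gamma_\xi(t))=\sigma(\xi)\,\gamma_\xi'(t),\qquad 0\leq t<\tau(\xi).
\]
It is smooth near each point of $\Sigma\setminus\Gamma$, where it equals $\nu$.

\begin{lemma}\label{lem:divergence}
The distribution $\dv X$ is a measure of total variation at most $C\,\Dcal(\nu)$.
\end{lemma}

\begin{proof}
For $\varphi\in C^\infty(M)$, formula \eqref{eq:polar} and integration by parts in $t$ give
\[
\int_M\langle X,\nabla\varphi\rangle
=\int_\Scal\sigma\,\varphi(e(\xi))\,dm-\int_\Scal\sigma\,\varphi(x_\xi)\,d\xi-\int_\Scal\sigma\int_0^\tau\varphi(\gamma_\xi(t))\,\partial_tJ\,dt\,d\xi .
\]
In the first term the matched vectors cancel in pairs by Lemma~\ref{lem:pairing}. The second term vanishes because $\sigma(-\xi)=-\sigma(\xi)$. The third is estimated by \eqref{eq:dJ}. Hence the right-hand side is bounded by $C\,\Dcal(\nu)\sup|\varphi|$.
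\end{proof}

\subsection{The calibration inequality}

\begin{proposition}\label{prop:calibration}
Assume that $b_1(M)=0$. Then every broken coorientation of $\Sigma$ satisfies
\[
\Dcal(\nu)+r\length(\Gamma)\geq c .
\]
\end{proposition}

\begin{proof}
Put $L=\length(\Gamma)$. We may assume that $\Dcal=\Dcal(\nu)$ is small. By Lemmas~\ref{lem:divergence} and~\ref{lem:smoothing} there is a smooth vector field $Z$ with
\[
|Z|\leq1,\qquad \int_M|\dv Z|\leq C\Dcal,\qquad \int_\Sigma\bigl(1-\langle Z,\nu\rangle\bigr)\leq1 .
\]
For an integral $2$-current $S$, let $S(Z)$ denote the flux of $Z$ through $S$.

Let $T$ be the integral current given by $\Sigma$ with the orientation induced by $\nu$. Its boundary has mass $\Mass(\partial T)\leq2L$. There is an integral current $R$ with
\[
\partial R=\partial T,\qquad \Mass(R)\leq CL .
\]
Indeed, the deformation theorem \cite{FF} moves $\partial T$ into a fixed triangulation at a cost linear in its mass, and the simplicial boundary map has a linear right inverse on the free abelian group of boundaries.

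Since $H_2(M;\Z)=H^1(M;\Z)=0$, the cycle $T-R$ is the boundary of an integer-valued function $u$ of bounded variation. The coarea formula decomposes $T-R$ into the boundaries of the sets $E_j=\{u\geq j\}$, $j\in\Z$, without cancellation of mass. If $n_j$ is the outer normal of $E_j$ along its reduced boundary $\partial^*E_j$, then
\begin{align*}
\sum_j\int_{\partial^*E_j}\bigl(1-\langle Z,n_j\rangle\bigr)\,d\Hcal^2
&=\Mass(T-R)-(T-R)(Z)\\
&\leq\Mass(T)-T(Z)+2\Mass(R)\leq1+CL .
\end{align*}
We apply Lemma~\ref{lem:sets} to each $E_j$. The exceptional set $W$ of that lemma depends only on $Z$. Summing over $j$, we see that the mass of $T-R$ outside $W$ is at most $C(1+L)$. Adding the mass of $R$ gives
\begin{equation}\label{eq:outside}
\area(\Sigma\setminus W)\leq C(1+L).
\end{equation}

By the definition of $W$ and Vitali's covering lemma, $W$ is covered by balls whose radii $t_i$ satisfy
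\[
\sum_it_i^2\leq C\int_M|\dv Z|\leq C\Dcal .
\]
We split the integral of $\tau$ according to whether $x_\xi$ lies in $W$. Then \eqref{eq:weight}, \eqref{eq:outside} and $\tau\leq r$ yield
\[
\tfrac12\vol(M)\leq\int_\Scal\tau\,d\xi\leq C\sum_it_i^2+2r\area(\Sigma\setminus W)\leq C\Dcal+Cr(1+L).
\]
For small $r$ this is the claim.
\end{proof}

Note that the area of $\Sigma$ does not enter the inequality. The measure $\tau\,d\xi$ gives little weight to regions in which the sheets are packed much more closely than $r$.

\section{The density of embedded minimal surfaces}\label{sec:density}

It remains to find broken coorientations with small defect. We do this first for surfaces with large injectivity radius, by cutting along the helicoidal axes, and then for surfaces with small total curvature.

\subsection{Helicoidal cores}

Fix $\eta=\delta_0/200$. Let $\Lambda$ be a large constant depending only on $M$, and assume in this subsection that $\ell$ is a number with
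\begin{equation}\label{eq:scales}
\Lambda r\leq\ell\leq\Lambda^{-1}\min\{\inj(\Sigma),1\}.
\end{equation}
Set $\rho=\min\{\ell,\rho_\Sigma\}$, with $\rho_\Sigma$ as in \eqref{eq:rho0}. This is a positive $1$-Lipschitz function on $M$, and $|A|\rho\leq1$ on $\Sigma$. We call $x\in\Sigma$ a \emph{core point} if $|A|\rho\geq\eta$ at $x$.

\begin{lemma}\label{lem:structure}
If $\Lambda$ is sufficiently large, the following hold.
\begin{itemize}
\item[(i)] The normal lines at two non-core points at distance at most $\ell$ make an angle less than $\frac1{10}$. Every ball of radius $\ell/10$ contains a non-core point of $\Sigma$.
\item[(ii)] We have $\tau\leq10\rho$ on $\Scal$, and $\tau\leq10\eta\rho$ over the non-core points.
\item[(iii)] If $x$ is a core point, then $\rho(x)\leq6r/\eta$ and
\[
\area\bigl(\Sigma\cap B(x,120\rho(x)/\eta)\bigr)\leq C\rho(x)^2 .
\]
\item[(iv)] If $B(x_i,t_i)$ are disjoint balls with $x_i\in\Sigma$ and $20/|A|(x_i)\leq t_i\leq\ell$, then $\sum_it_i\leq C\ell^{-2}$.
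\end{itemize}
\end{lemma}

\begin{proof}
We argue by contradiction along a sequence with $\Lambda_k\to\infty$, passing to subsequences freely. Since $r_k/\ell_k\to0$, every blow-up at the scale $\ell_k$ converges to a foliation by planes, of type (a) or (c) in Theorem~\ref{thm:CM}. We centre it near the points under consideration and call its normal direction vertical. Away from the axis $|A|\rho$ tends to zero, which gives the second part of (i).

Let $x_k\in\Sigma_k$ and $\rho_k=\rho(x_k)$. Suppose first that $\rho_k/\ell_k$ is bounded below. Then the convergence at the scale $\ell_k$ is smooth near $x_k$. Hence
\begin{equation}\label{eq:flatlimit}
\text{the normal at $x_k$ becomes vertical},\qquad |A|(x_k)\rho_k\to0,\qquad \tau/\rho_k\to0\text{ over }x_k .
\end{equation}
Suppose next that $\rho_k/\ell_k\to0$. The blow-up at the scale $\ell_k$ then has type (c). The blow-up at $(x_k,\rho_k)$ has curvature at most $2$ near the origin, and curvature at least $1$ at some point of the closed unit ball. So it has type (b) or (c), and its axis is vertical by Theorem~\ref{thm:CM}. In type (c) the origin is not on the axis, and \eqref{eq:flatlimit} holds again.

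In type (b) the limit is a vertical helicoid $H$ with $\rho_H(0)=1$. Let $\beta\leq1$ be the limit of $|A|(x_k)\rho_k$. By \eqref{eq:helicoid2},
\[
\sin\vartheta\leq2\beta,\qquad \beta/3\leq p\leq3\beta,\qquad \limsup\tau/\rho_k\leq\pi p/2<5\beta .
\]
For non-core points we have $\beta\leq\eta$. Together with \eqref{eq:flatlimit}, this proves (i) and (ii). For core points only type (b) can occur, and $\beta\geq\eta$. Then $\liminf r_k/\rho_k\geq p\geq\eta/3$, and $H$ belongs to a compact family of helicoids. This proves (iii).

For (iv), call a pair of points $x,y\in\Sigma$ separated if $|A|\dist(x,y)\geq20$ at both points. We claim that, in normal coordinates on a ball of radius $\ell$, the lines through any two separated pairs make an angle less than $\pi/4$. Indeed, the blow-up at $(x_k,\dist(x_k,y_k))$ has type (b) or (c), and its axis is vertical. By \eqref{eq:helicoid}, the limits of both points lie within distance $\frac1{20}$ of this axis. So the limiting direction of each pair is within $\arcsin\frac1{10}$ of the vertical, which proves the claim.

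Any two of the centres $x_i$ form a separated pair. Consider those centres which lie in one ball of radius $\ell$, and project them orthogonally to the line through two of them. By the claim, the intervals of length $t_i$ centred at the images are disjoint. So these radii add up to at most $3\ell$. Since $M$ is covered by $C\ell^{-3}$ such balls, (iv) follows.
\end{proof}

\begin{lemma}\label{lem:coorient}
After replacing $M$ by a connected cover of degree at most two, and $\Sigma$ by its preimage, there is a unit normal field $\nu$ on the set of non-core points such that $\langle\nu(x),\nu(y)\rangle>0$ whenever $\dist(x,y)\leq\ell/10$.
\end{lemma}

\begin{proof}
Cover $M$ by finitely many balls of radius $\ell/10$ and choose a non-core point in each. Extend a unit normal at that point by parallel transport to a field $e_j$ on the concentric ball of radius $\ell/5$. By Lemma~\ref{lem:structure}(i), on each overlap $e_i$ is close to $e_j$ or to $-e_j$. These signs form a $\Z/2$-cocycle, which becomes trivial on a connected cover of degree at most two. There we choose the signs so that $e_i$ is close to $e_j$ on all overlaps. At a non-core point we let $\nu$ be the normal which is close to these fields.
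\end{proof}

\begin{lemma}\label{lem:integral}
We have $\displaystyle\int_\Scal(1+|A|^2)\tau^2\,d\xi\leq Cr\ell^{-2}$.
\end{lemma}

\begin{proof}
Let $t\leq\ell/20$. Every point with $\rho<t$ is within distance $t$ of a point of $\Sigma$ with $|A|>1/t$. By Lemma~\ref{lem:structure}(iv), a maximal disjoint family of balls of radius $20t$ about such points has at most $C\ell^{-2}t^{-1}$ members. Thus $\vol\{\rho<t\}\leq Ct^2\ell^{-2}$, and this is trivially true for larger $t$ as well. By Lemma~\ref{lem:structure}(ii) we have $\rho\leq6\rho(x_\xi)$ along the first half of the segment from $x_\xi$ to $e(\xi)$. So \eqref{eq:polar} gives
\begin{equation}\label{eq:distribution}
\int_{\{\rho(x_\xi)<t\}}\tau\,d\xi\leq4\vol\{\rho<6t\}\leq Ct^2\ell^{-2}\qquad\text{for all }t>0 .
\end{equation}

Fix a large constant $\Theta$. Since $|A|^2\tau^2\leq2\tau/\rho$, summing \eqref{eq:distribution} over dyadic values of $t$ shows that
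\begin{equation}\label{eq:near}
\int_{\{\rho<4\Theta r\}}|A|^2\tau^2\,d\xi\leq Cr\ell^{-2}.
\end{equation}

For the remaining part we use the Jacobi equation. Near a point with $\rho>\Theta r$, the surface consists of disjoint graphs with curvature at most $2/\rho$. If $\Theta$ is large, those within distance $3r$ of the point are nearly parallel, and the cut point is not focal. So a second sheet touches the ball of radius $\tau$ about $e(\xi)$ on the opposite side. Let $w(\xi)$ be the first positive time at which $\gamma_\xi$ meets $\Sigma$. Then $w$ is smooth on $\{\rho>\Theta r\}$, and $\tau\leq w\leq3\tau$.

The next sheet is the normal graph of a positive function over a disc of radius $c\rho$, and this function is $w$ near the centre. The Harnack inequality and the Schauder estimates give $\rho|\nabla w|+\rho^2|\nabla^2w|\leq Cw$. The minimal surface equation for the graph therefore reads
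\begin{equation}\label{eq:jacobi}
\Delta w+\bigl(|A|^2+\Ric(\xi,\xi)\bigr)w=O(w^2\rho^{-3}).
\end{equation}

Mollify the indicator function of $\{\rho\geq2\Theta r\}$ at the scale $r$. This gives $\varphi\colon M\to[0,1]$, supported in $\{\rho>\Theta r\}$, equal to $1$ on $\{\rho\geq4\Theta r\}$, with $|\nabla^2\varphi|\leq Cr^{-2}$. Since $\Sigma$ is minimal, $|\Delta\varphi|\leq Cr^{-2}$ along $\Sigma$. We multiply \eqref{eq:jacobi} by $\varphi$ and integrate by parts:
\[
\int_\Scal\varphi|A|^2w\,d\xi\leq Cr^{-2}\int_{\{\rho<4\Theta r\}}\tau\,d\xi+C\int_\Scal\tau\,d\xi+Cr\int_{\{\rho>\Theta r\}}\frac{\tau}{\rho^3}\,d\xi .
\]
By \eqref{eq:weight} and \eqref{eq:distribution}, each term on the right is at most $C\ell^{-2}$. As $\tau^2\leq rw$, this bounds the integral of $|A|^2\tau^2$ over $\{\rho\geq4\Theta r\}$ by $Cr\ell^{-2}$. Together with \eqref{eq:near} and $\int_\Scal\tau^2\,d\xi\leq Cr$, the lemma follows.
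\end{proof}

\subsection{The injectivity radius}

We are now in a position to prove the main result.

\begin{theorem}\label{thm:main}
Let $M$ be a closed connected oriented Riemannian $3$-manifold such that $M$ and all its connected double covers have vanishing first Betti number. There is a constant $C$ such that every closed embedded minimal surface $\Sigma\subset M$ satisfies
\[
\min\{\inj(\Sigma),1\}^2\leq C\,r(\Sigma).
\]
In particular, if $r(\Sigma)$ is small, then $\Sigma$ has a closed geodesic of length at most $C\sqrt{r(\Sigma)}$. In this class of manifolds, the exponent $2$ cannot be replaced by any smaller number.
\end{theorem}

\begin{proof}
There are finitely many double covers of $M$, so we may use the same constants for all of them. Put $\ell=\Lambda^{-1}\min\{\inj(\Sigma),1\}$. If $\ell<\Lambda r$, then $\ell^2\leq\Lambda r$ and we are done. Otherwise \eqref{eq:scales} holds, and we pass to the cover given by Lemma~\ref{lem:coorient}. This does not change $r$ or $\rho$, and it does not decrease $\inj(\Sigma)$.

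For a core point $x$ put $t(x)=20\rho(x)/\eta$. By Lemma~\ref{lem:structure}(iii), and for $\Lambda$ large,
\[
20/|A|(x)\leq t(x)\leq120\,r/\eta^2\leq\ell .
\]
Vitali's lemma gives finitely many disjoint balls $B(x_i,t_i)$, with $t_i=t(x_i)$, such that the balls $B(x_i,5t_i)$ cover all core points. By Lemma~\ref{lem:structure}(iii) and (iv),
\[
\area\bigl(\Sigma\cap B(x_i,6t_i)\bigr)\leq Ct_i^2,\qquad \sum_it_i\leq C\ell^{-2}.
\]
By the coarea formula and Sard's theorem, there is a ball $B_i$ about $x_i$, of radius between $5t_i$ and $6t_i$, whose boundary meets $\Sigma$ transversally in curves of total length at most $Ct_i$. Let $\Gamma$ be the union of all these curves, and let $\mathcal B=\Sigma\cap\bigcup_i\overline{B_i}$. Then
\begin{equation}\label{eq:cores}
\length(\Gamma)\leq C\ell^{-2},\qquad \area(\mathcal B)\leq C\sum_it_i^2\leq Cr\ell^{-2}.
\end{equation}

On $\Sigma\setminus\mathcal B$ we use the normal field of Lemma~\ref{lem:coorient}. Each component of $\mathcal B\setminus\Gamma$ lies in a ball, where $\Sigma$ is two-sided, and on it we choose either unit normal. This defines a broken coorientation $\nu$.

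Let $\xi\in\Scal_0$ with $x_\xi,x_{\xi'}\notin\mathcal B$. By Lemma~\ref{lem:structure}(ii), $\tau(\xi)\leq10\eta\rho$ at both base points. On the discs of radius $10\tau(\xi)\leq\rho/2$ about them we thus have
\[
|A|\leq2/\rho\leq20\eta/\tau(\xi)\leq\delta_0/\tau(\xi).
\]
So $\langle\xi,\xi'\rangle<0$ by Lemma~\ref{lem:opposite}. The base points are at distance at most $2r\leq\ell/10$, and $\xi$ is matched by \eqref{eq:criterion}. Now \eqref{eq:unmatched}, \eqref{eq:cores} and Lemma~\ref{lem:integral} give
\[
\Dcal(\nu)+r\length(\Gamma)\leq Cr\ell^{-2}.
\]
Comparing with Proposition~\ref{prop:calibration} yields $\ell^2\leq Cr$.

The Gauss curvature of $\Sigma$ is bounded above in terms of $M$, so the closed geodesic is provided by Klingenberg's lemma. The last assertion follows from Proposition~\ref{prop:example}.
\end{proof}

\begin{remark}
Some hypothesis on $M$ is necessary. A flat $3$-torus contains totally geodesic tori with $r\to0$ and injectivity radius bounded below. We have shown optimality of the exponent in $M_0$, and we make no such claim for the round sphere.
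\end{remark}

\subsection{The genus}

Fix $0<\delta\leq\delta_0$. We call $x\in\Sigma$ \emph{flat} if $|A|\leq\delta/r$ on the intrinsic disc of radius $10r$ about $x$. We call $\Sigma$ \emph{$\delta$-coherent} if there is a unit normal field $\nu$ on the set of flat points such that $\langle\nu(x),\nu(y)\rangle>0$ whenever $\dist(x,y)\leq2r$. Such a field is automatically continuous. No condition is imposed at the other points, so $\Sigma$ may have arbitrarily small necks.

\begin{theorem}\label{thm:genus}
Assume that $b_1(M)=0$. There is a constant $c=c(M,\delta)>0$ such that every two-sided $\delta$-coherent surface satisfies
\[
\int_\Sigma(1+|A|^2)\geq c\,r^{-2}.
\]
If $M$ has positive Ricci curvature, the genus of such a surface satisfies $g+1\geq c\,r^{-2}$.
\end{theorem}

\begin{proof}
In this proof the constants may depend on $\delta$. Put $\mathcal E=\int_\Sigma(1+|A|^2)$. Let $P$ be a maximal subset of $\{|A|>\delta/r\}$ whose points have mutual intrinsic distance at least $2r$. We use the curvature estimate of Choi--Schoen \cite{CS}, whose proof applies to intrinsic discs. It says that $r|A|$ is small at the centre of a disc of small radius $r$ on which $\int|A|^2$ is small. So each of the disjoint discs of radius $r$ about the points of $P$ carries $\int|A|^2\geq c$, and $\#P\leq C\mathcal E$.

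Every non-flat point is within intrinsic distance $12r$ of $P$. By Lemma~\ref{lem:fiala} and the Gauss equation, the $15r$-neighbourhood of $P$ has area at most $Cr^2\mathcal E$. Smooth the distance function from $P$, and choose a regular sublevel set by the coarea formula. This gives a compact domain $\mathcal B\subset\Sigma$, with smooth boundary $\Gamma$, which contains all non-flat points and satisfies
\[
\area(\mathcal B)\leq Cr^2\mathcal E,\qquad \length(\Gamma)\leq Cr\mathcal E .
\]

Use the coherent normal outside $\mathcal B$, and a global unit normal of $\Sigma$ inside. By Lemma~\ref{lem:opposite} and \eqref{eq:criterion}, $\xi$ is matched whenever $x_\xi,x_{\xi'}\notin\mathcal B$. So \eqref{eq:unmatched} and $\tau\leq r$ give $\Dcal(\nu)\leq Cr^2\mathcal E$. Proposition~\ref{prop:calibration} now yields $c\leq Cr^2\mathcal E$.

In positive Ricci curvature $\Sigma$ is connected, and $\area(\Sigma)\leq C(g+1)$ by \cite{CW}. The Gauss equation and the Gauss--Bonnet theorem then give $\mathcal E\leq C(g+1)$.
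\end{proof}

\begin{corollary}\label{cor:genus}
Assume that $M$ has positive Ricci curvature. There are constants $c,C>0$ such that every orientable closed embedded minimal surface with $\inj(\Sigma)\geq Cr$ satisfies $g+1\geq c\,r^{-2}$.
\end{corollary}

\begin{proof}
Passing to the universal cover, which is finite, we may assume that $M$ has no connected double cover. If $\inj(\Sigma)\geq\Lambda^2r$ and $r$ is small, then \eqref{eq:scales} holds with $\ell=\Lambda r$. By Lemma~\ref{lem:structure}(iii), core points satisfy $|A|\geq\eta^2/(6r)$. For $\delta=\eta^2/7$ they are therefore not flat, and $\Sigma$ is $\delta$-coherent by Lemma~\ref{lem:coorient}. Now apply Theorem~\ref{thm:genus}.
\end{proof}

\begin{remark}
The same argument shows that the surfaces of Proposition~\ref{prop:example} become coherent and two-sided on a cover of $M_0$ of degree at most four. This cover again projects onto $\Delta(3,3,3)$, as it is obtained by two successive covers of degree at most two, and so it has $b_1=0$. Hence the first inequality of Theorem~\ref{thm:genus} is sharp. For coherent surfaces in positive Ricci curvature with $r\leq K/\area(\Sigma)$, the second inequality gives $\area(\Sigma)\leq CK\sqrt{g+1}$.
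\end{remark}

\appendix
\section{Auxiliary lemmas}\label{appendix}

We prove here the three elementary facts used in Sections~\ref{sec:calibration} and~\ref{sec:density}.

\begin{lemma}\label{lem:smoothing}
Let $X$ be a measurable vector field on $M$ with $|X|\leq1$, whose divergence is a finite measure. There are smooth fields $Z_\varepsilon$ with $|Z_\varepsilon|\leq1$ which converge to $X$ at all its points of continuity as $\varepsilon\to0$, and which satisfy
\[
\limsup_{\varepsilon\to0}\int_M|\dv Z_\varepsilon|\leq|\dv X|(M).
\]
\end{lemma}

\begin{proof}
Choose finitely many charts in which the volume form is the standard one, and a subordinate partition of unity $\chi_i$. Let $X_\varepsilon=\sum_i(\chi_iX)*k_\varepsilon$, where $k_\varepsilon$ is a mollifier and the $i$-th convolution is taken in the $i$-th chart. Then $X_\varepsilon\to X$ at points of continuity. Since the metric and the $\chi_i$ are continuous, $\sup|X_\varepsilon|\leq1+o(1)$. Moreover
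\[
\dv X_\varepsilon=\sum_i(\chi_i\dv X)*k_\varepsilon+\sum_i\langle X,\nabla\chi_i\rangle*k_\varepsilon .
\]
The first sum has $L^1$-norm at most $|\dv X|(M)$. The second tends to $\sum_i\langle X,\nabla\chi_i\rangle=0$ in $L^1$. Put $Z_\varepsilon=X_\varepsilon/\max\{1,\sup|X_\varepsilon|\}$.
\end{proof}

The next lemma is a variant of De Giorgi's density estimate. For the facts on sets of finite perimeter used in its proof, see \cite{Maggi}.

\begin{lemma}\label{lem:sets}
There are constants $\theta,t_0,C>0$, depending only on $M$, with the following property. Let $Z$ be a smooth vector field with $|Z|\leq1$. Assume that the measure $\mu=|\dv Z|\,d\vol$ satisfies $\mu(M)\leq\theta t_0^2$, and put
\[
W=\{z\in M\mid\mu(B(z,t))>\theta t^2\text{ for some }0<t\leq t_0\}.
\]
Then every set $E$ of finite perimeter, with outer normal $n$, satisfies
\[
\Hcal^2(\partial^*E\setminus W)\leq C\int_{\partial^*E}\bigl(1-\langle Z,n\rangle\bigr)\,d\Hcal^2 .
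\]
\end{lemma}

\begin{proof}
Let $\omega$ be the measure $(1-\langle Z,n\rangle)\,d\Hcal^2$ on $\partial^*E$. Replacing $(E,Z)$ by $(M\setminus E,-Z)$ if necessary, we may assume $\vol(E)\leq\frac12\vol(M)$. Sets of volume $V\leq\frac12\vol(M)$ have perimeter at least $c_1V^{2/3}$. Fix $\theta\in(0,1)$ with $c_1\theta^{2/3}\geq10\theta$, and fix $t_0$ much smaller than the injectivity radius of $M$.

Suppose first that $\vol(E)\geq\theta t_0^3$. Then $\Hcal^2(\partial^*E)\geq10\theta t_0^2\geq10\mu(M)$. The divergence theorem gives $\Hcal^2(\partial^*E)\leq\omega(M)+\mu(M)$, so $\Hcal^2(\partial^*E)\leq2\omega(M)$.

Now suppose that $\vol(E)<\theta t_0^3$, and let $z\in\partial^*E\setminus W$. Write $B_t=B(z,t)$ and $V(t)=\vol(E\cap B_t)$. For almost every $t\leq t_0$, the divergence theorem on $E\cap B_t$ gives
\begin{equation}\label{eq:local}
\Hcal^2(\partial^*E\cap B_t)\leq\omega(B_t)+\theta t^2+V'(t).
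\end{equation}
We claim that $\omega(B_t)>\theta t^2$ for some $t\leq t_0$. Otherwise \eqref{eq:local} and the isoperimetric inequality for $E\cap B_t$ give
\[
c_1V^{2/3}\leq2\theta t^2+2V' .
\]
Hence $V'\geq4\theta t^2$ wherever $V\geq\theta t^3$. Since $E$ has density $\frac12$ at $z$, we have $V>\theta t^3$ for small $t$, and thus for all $t\leq t_0$. This contradicts the bound on $\vol(E)$ and proves the claim.

We have $V'(t)\leq Ct^2$. So for the radius given by the claim, \eqref{eq:local} and left continuity in $t$ yield $\Hcal^2(\partial^*E\cap B_t)\leq C\omega(B_t)$. The lemma now follows from the Besicovitch covering theorem.
\end{proof}

Finally, we record a classical area estimate of Fiala--Hartman type.

\begin{lemma}\label{lem:fiala}
Let $P$ be a finite subset of a closed Riemannian surface with Gauss curvature $K$, and put $K^-=\max\{-K,0\}$. Then the $t$-neighbourhood of $P$ has area at most $t^2\bigl(\pi\,\#P+\frac12\int K^-\bigr)$.
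\end{lemma}

\begin{proof}
Up to a null set, the neighbourhood is swept out injectively by the geodesics issuing from $P$, each followed as long as it minimizes the distance to $P$ and has length less than $t$. Along such a geodesic the area density $j$ satisfies $j''=-Kj$, $j(0)=0$ and $j'(0)=1$. Hence $j(s)\leq s\,(1+\int K^-j)$, where the integral is taken over the whole segment. Integrate this inequality over $s$ and over the initial directions.
\end{proof}

\end{document}
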